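\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dH}{\Delta}
\DeclareMathOperator{\retr}{\mathcal R}

\title{Lipschitz clustering via nearest points and selections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of two theorems of Kovalev on Lipschitz retractions between finite subset spaces. The first says that such retractions exist over any ultrametric space; our proof gives the Lipschitz constant $1$ without assuming compactness. The second says that such retractions force a space containing a bi-Lipschitz segment to be locally quasiconvex; our proof applies to any nonconstant rectifiable curve in place of the segment.
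\end{abstract}

\section{Introduction}

The nonempty subsets of a metric space $X$ with at most $n$ points form a metric space $X(n)$ under the Hausdorff distance. A Lipschitz retraction $X(n)\to X(m)$ is a stable rule for replacing $n$ points by at most $m$ cluster centers. Such rules exist in Hilbert spaces~\cite{Kovalev2016}, in Hadamard spaces~\cite{BacakKovalev}, and in all normed spaces~\cite{Kovalev2026}. For general metric spaces they were studied by Kovalev~\cite{Kovalev2021}, whose paper has two main theorems, one on existence and one on obstructions. We reprove both in full.

Section~\ref{sec:ultra} treats the existence theorem~\cite[Theorem~3.1]{Kovalev2021}: if $X$ is ultrametric, there are $L$-Lipschitz retractions for every $L>1$, and for $L=1$ when $X$ is compact. The original proof builds a map at each dyadic scale to get the constant $5$, lowers the constant by passing to a power of the metric, and reaches $L=1$ by the Arzel\`a--Ascoli theorem. The case $L>1$ can also be deduced from a retraction theorem of Brodskiy, Dydak, Higes and Mitra~\cite[Theorem~2.9]{BDHM}. In Theorem~\ref{thm:ultra} we simply send each set to a nearest element of $X(m)$, and this map is $1$-Lipschitz for every ultrametric $X$. The principle that nearest points yield $1$-Lipschitz retractions in ultrametric spaces is due to Artico and Moresco~\cite[Theorem~4.6]{ArticoMoresco}; see~\cite{Ishiki}. We include its proof. Our addition is the observation that nearest elements of $X(m)$ always exist.

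Section~\ref{sec:qc} treats the obstruction theorem~\cite[Theorem~5.1]{Kovalev2021}, restated here as Theorem~\ref{thm:qc}. We keep Kovalev's idea of applying the retraction to two nearby points $p,q$ together with two points that move apart along a distant segment. His proof, the only earlier one known to us, splits the resulting path in $X(3)$ using~\cite[Lemma~4.3]{Kovalev2015}, shows that one part collapses to a singleton, and converts that part into a curve by two more lemmas. We do not split the path or track its cardinality. We follow $p$ and $q$ along it by Lipschitz selections, and count points once, at the end. The only auxiliary statement is a classical selection lemma, whose proof takes one paragraph.

The same argument gives some further results, on which the two main proofs do not depend. Corollary~\ref{cor:rect} replaces the segment by a rectifiable curve, and Section~\ref{sec:remarks} deals with other cardinalities and with Cantor sets of positive measure.

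\section{Definitions and preliminary facts}\label{sec:prelim}

Throughout, $(X,d)$ is a metric space, not necessarily complete. The \emph{Hausdorff metric} $\dH$ on $X(n)$ is determined by
\begin{equation}\label{eq:dh}
\dH(A,B)\le \epsilon \iff
\begin{array}{l}
\text{each point of either set is within distance $\epsilon$}\\
\text{of some point of the other.}
\end{array}
\end{equation}
In particular, for any finite set $C$ and any points $x,y$,
\begin{equation}\label{eq:move}
\dH(C\cup\{x\},C\cup\{y\})\le d(x,y).
\end{equation}

For $m<n$, a \emph{retraction} $X(n)\to X(m)$ is a map that fixes every element of $X(m)$. A map is \emph{$L$-Lipschitz} if it multiplies distances by at most $L$, and \emph{$L$-bi-Lipschitz} if it multiplies them by factors between $1/L$ and $L$.

The metric $d$ is an \emph{ultrametric} if $d(x,y)\le\max(d(x,z),d(z,y))$ for all $x,y,z$. In this case~\eqref{eq:dh} shows that $\dH$ is an ultrametric too. Applying the ultrametric inequality twice gives
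\begin{equation}\label{eq:isosceles}
\dH(A,A')<\dH(A,B)\implies \dH(A',B)=\dH(A,B).
\end{equation}

\section{Ultrametric spaces}\label{sec:ultra}

\begin{theorem}\label{thm:ultra}
If $X$ is ultrametric and $n>m\ge1$, then there is a $1$-Lipschitz retraction $\retr\colon X(n)\to X(m)$.
\end{theorem}

\begin{proof}
For $A\in X(n)$, let $N(A)$ be the set of all $B\in X(m)$ that minimize $\dH(A,B)$. To see that $N(A)$ is nonempty, take any $B\in X(m)$ and move each of its points to a nearest point of $A$. The resulting set $B'\subset A$ lies in $X(m)$ and satisfies $\dH(B,B')\le\dH(A,B)$. Hence $\dH(A,B')\le\dH(A,B)$ by the ultrametric inequality. So it suffices to minimize over subsets of $A$, of which there are finitely many.

Well-order $X(m)$ and let $\retr(A)$ be the first element of $N(A)$. This is a retraction, since $N(A)=\{A\}$ for $A\in X(m)$.

Let $A,A'\in X(n)$ and $\delta=\dH(A,A')$. If $\dH(A,\retr(A))$ and $\dH(A',\retr(A'))$ are both at most $\delta$, the ultrametric inequality gives $\dH(\retr(A),\retr(A'))\le\delta$. Otherwise we may assume $\dH(A,\retr(A))>\delta$. Then every $B\in X(m)$ has $\dH(A,B)>\delta$, and therefore $\dH(A',B)=\dH(A,B)$ by~\eqref{eq:isosceles}. Thus $N(A')=N(A)$, and $\retr(A')=\retr(A)$.
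\end{proof}

\section{Local quasiconvexity}\label{sec:qc}

\begin{theorem}\label{thm:qc}
Let $L\ge1$. Assume there are an $L$-Lipschitz retraction $\retr\colon X(4)\to X(3)$ and an $L$-bi-Lipschitz map $\Gamma\colon[0,1]\to X$. Then all $p,q\in X$ with $d(p,q)\le 1/(20L^5)$ are joined in $X$ by a curve of length at most $6L^4d(p,q)$.
\end{theorem}

We need one lemma. It goes back to Hermes~\cite{Hermes}. For compact sets in metric spaces it is due to \'Sl\k{e}zak~\cite{Slezak} and to Belov and Chistyakov~\cite[Theorem~3(a)]{BelovChistyakov}, and Akofor~\cite[\S3]{Akofor} used it to describe paths in subset spaces. We prove it by a standard compactness argument, of the kind also used in~\cite[\S3]{IDKO}.

\begin{lemma}\label{lem:selection}
Let $F\colon[0,T]\to X(n)$ be $K$-Lipschitz and let $x\in F(0)$. Then there is a $K$-Lipschitz curve $\gamma\colon[0,T]\to X$ such that $\gamma(0)=x$ and $\gamma(t)\in F(t)$ for all $t$.
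\end{lemma}

\begin{proof}
The product $P=\prod_{t\in[0,T]}F(t)$ of finite discrete spaces is compact by Tychonoff's theorem. For a finite set $S=\{0=t_0<\dots<t_N\}\subset[0,T]$, let $P_S$ consist of those $\gamma\in P$ that satisfy $\gamma(0)=x$ and are $K$-Lipschitz on $S$. This set is closed, because it is defined by finitely many coordinates. It is nonempty: by~\eqref{eq:dh} we can successively choose $\gamma(t_i)\in F(t_i)$ within $K(t_i-t_{i-1})$ of $\gamma(t_{i-1})$, and the values off $S$ are arbitrary. Since $P_{S\cup S'}\subset P_S\cap P_{S'}$, compactness gives a $\gamma$ that lies in every $P_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qc}]
Let $\delta=d(p,q)>0$ and $T=3L^2\delta$, so that $T<1$. The endpoints of $\Gamma$ are at least $1/L$ apart. Reversing $\Gamma$ if necessary, we may assume $d(\Gamma(0),p)\ge1/(2L)$. Then the points $a=\Gamma(0)$ and $b=\Gamma(T)$ satisfy
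\begin{equation}\label{eq:ab}
d(a,p)\ge10L^4\delta,\qquad 3L\delta\le d(a,b)\le3L^3\delta.
\end{equation}

By~\eqref{eq:move}, the path
\[
F(t)=\retr(\{p,q,a,\Gamma(t)\}),\qquad 0\le t\le T,
\]
is $L^2$-Lipschitz, and it starts at $F(0)=\{p,q,a\}$. Lemma~\ref{lem:selection} gives $L^2$-Lipschitz curves $\alpha,\beta$ that start at $p,q$ respectively and end in $F(T)$. Each has length at most $L^2T=3L^4\delta$, so it suffices to prove $\alpha(T)=\beta(T)$.

The set $\{p,a,b\}$ is fixed by $\retr$ and lies within $\delta$ of $\{p,q,a,b\}$. Hence
\[
\dH(F(T),\{p,a,b\})\le L\delta,
\]
and $F(T)$ contains points $a',b'$ within $L\delta$ of $a,b$ respectively. By~\eqref{eq:ab}, these two points are distinct and lie within $4L^4\delta$ of $a$. On the other hand, $\alpha(T)$ and $\beta(T)$ lie within $\delta+3L^4\delta\le4L^4\delta$ of $p$. Since $d(a,p)>8L^4\delta$, both belong to $F(T)\setminus\{a',b'\}$, a set with at most one element.
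\end{proof}

After~\eqref{eq:ab}, the proof used only that $\Gamma$ is $L$-Lipschitz on $[0,T]$. This allows us to weaken the hypothesis.

\begin{corollary}\label{cor:rect}
Assume there is a Lipschitz retraction $\retr\colon X(4)\to X(3)$. Then either every rectifiable curve in $X$ is constant, or there are $r,M>0$ such that all $p,q\in X$ with $d(p,q)\le r$ are joined by a curve of length at most $Md(p,q)$.
\end{corollary}

\begin{proof}
A nonconstant rectifiable curve has two subcurves with disjoint images, each with distinct endpoints. Parametrize them by Lipschitz maps $\Gamma_1,\Gamma_2\colon[0,1]\to X$, and put $\Gamma_i(t)=\Gamma_i(1)$ for $t>1$. Choose $L\ge1$ so large that $\retr,\Gamma_1,\Gamma_2$ are $L$-Lipschitz, the two images are at least $1/L$ apart, and $d(\Gamma_i(0),\Gamma_i(1))\ge2/L$ for $i=1,2$.

Let $0<\delta=d(p,q)\le1/(20L^5)$ and $T=3L^2\delta$. One of the images, say that of $\Gamma_1$, is at distance at least $1/(2L)$ from $p$. The sequence $0,T,2T,\dots$ reaches or passes $1$ in at most $2/T$ steps, so $d(\Gamma_1(jT),\Gamma_1(jT+T))\ge T/L$ for some $j$. Thus~\eqref{eq:ab} holds for the curve $\Gamma(t)=\Gamma_1(jT+t)$, and the rest of the preceding proof applies.
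\end{proof}

\section{Remarks and examples}\label{sec:remarks}

\begin{remark}
Theorem~\ref{thm:qc} holds for an $L$-Lipschitz retraction $X(n)\to X(k)$ with any $n>k\ge3$, provided $\delta=d(p,q)\le1/(20(k-2)L^5)$. With $T$ and the orientation of $\Gamma$ chosen as before, put $a_j=\Gamma(jT)$ and
\[
F(t)=\retr(\{p,q,a_0,\dots,a_{k-3},\Gamma((k-3)T+t)\}),\qquad 0\le t\le T.
\]
Then $p,q\in F(0)$ and $\dH(F(T),\{p,a_0,\dots,a_{k-2}\})\le L\delta$. Hence $F(T)$ has $k-1$ distinct points within $4(k-2)L^4\delta$ of $a_0$, while $d(a_0,p)\ge10(k-2)L^4\delta$. Again only one point is left for $\alpha(T)$ and $\beta(T)$.

The statement fails for $k=2$. As noted in~\cite[\S4]{Kovalev2021}, the map $A\mapsto\{\min A,\max A\}$ is a $1$-Lipschitz retraction for every $X\subset\mathbb R$, and we may take $X=[-1,0]\cup\{1/j\colon j\in\mathbb N\}$.
\end{remark}

The counting argument also works with finite chains in place of curves. It confirms an expectation stated in~\cite[\S7]{Kovalev2021}.

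\begin{example}
If $X\subset\mathbb R$ is a Cantor set of positive measure, there is no Lipschitz retraction $\retr\colon X(4)\to X(3)$. Suppose $\retr$ is one, with constant $L\ge1$, and fix two distinct density points of $X$. Let $(p,q)$ be a gap of $X$ of length $\delta$, and let $a$ be one of the two density points, chosen as far from $p$ as possible. Since $X$ has arbitrarily short gaps, we can arrange that $|a-p|>10L^2\delta$ and that $[a,a+4L\delta]\setminus X$ has measure less than $\delta/(2L)$. Then $X$ contains a chain $a=x_0<\dots<x_N$ with steps less than $\delta/L$ and with $3L\delta\le x_N-a\le4L\delta$.

Put $F_i=\retr(\{p,q,a,x_i\})$. Starting from $p$ and from $q$, choose successive points of $F_1,\dots,F_N$, with $i$th step at most $L(x_i-x_{i-1})<\delta$. Neither sequence can cross the gap, so they end at two distinct points within $5L^2\delta$ of $p$. Since $\dH(F_N,\{p,a,x_N\})\le L\delta$, the set $F_N$ also has two distinct points within $5L\delta$ of $a$. Thus $F_N$ has at least four points, a contradiction.
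\end{example}

\end{document}
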